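\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=3pt,itemsep=1pt,parsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
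\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Rates in the Weak Approximation of $G$-Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the discrete-time models of Dolinsky, Nutz and Soner approach the $G$-expectation. For Lipschitz functionals of the path, the error after $n$ steps is $O(n^{-1/3})$, in any dimension and for any domain of volatility uncertainty. In every dimension $d\geq2$ there is a domain for which this order is attained. In dimension one, the optimal order for general models with bounded increments is $n^{-2/5}$.
\end{abstract}

{\small
\noindent\emph{Keywords} $G$-expectation, volatility uncertainty, invariance principle, rate of convergence

\noindent\emph{AMS Subject Classifications} 60F17, 60G42, 60G44, 93E20
}

\section{Introduction}

Peng's $G$-expectation~\cite{Peng} can be written as a supremum of linear expectations, taken over the continuous martingales whose volatility stays in a given set $\bD$ of covariance matrices~\cite{DHP}. Dolinsky, Nutz and Soner~\cite{DNS} introduced a discrete counterpart, built from $n$-step martingales with bounded increments and conditional covariances in $\bD/n$. They proved that it converges to the $G$-expectation on continuous payoffs of polynomial growth. Their argument rests on compactness and gives no rate.

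For Lipschitz payoffs depending on the whole path, Dolinsky~\cite{Dolinsky} obtained the exponent $1/8$ by strong approximation, and Tan~\cite{Tan} obtained the same exponent for more general control problems. The exponent $1/4$ is known for certain time discretizations of controlled diffusions, both Markovian~\cite{JPR} and path-dependent~\cite{BCLR}. For Lipschitz functions of the terminal value, the question is that of the rate in Peng's central limit theorem. Without nondegeneracy, Krylov~\cite{Krylov} proved the exponent $1/6$, and $1/4$ when third moments vanish; see also~\cite{BJKL,HL}. For terminal payoffs in the nondegenerate scalar case, Song~\cite{Song} recently reached the order $n^{-1/2}\log n$. These works allow unbounded increments, and some allow state-dependent coefficients. We stay with bounded increments and a fixed set $\bD$, as in~\cite{DNS}.

In this note we show that the error for Lipschitz path-dependent payoffs is $O(n^{-1/3})$, with no assumption on $\bD$ and no logarithmic factor (Theorem~\ref{th:upper}). In dimension $d\geq 2$ this cannot be improved (Theorem~\ref{th:lower}). In particular, the order $n^{-1/2}\log n$ known for random walks from the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT} fails under volatility uncertainty. In dimension one the optimal exponent for bounded increments is $2/5$, and the particular scalar model of~\cite{DNS} has exponent at least $8/17$ (Theorem~\ref{th:scalar}).

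As in Krylov's method~\cite{Krylov97,Krylov}, we mollify a value function and expand it along a competing martingale. The difference is that we do not estimate the third derivative in the uniform norm. Along the martingale, the mollified gradient and Hessian are themselves martingales up to a drift, and this drift is controlled by the amount by which the martingale is suboptimal. As a result, the third derivative is on average much smaller than its uniform bound.

Section~\ref{se:main} contains the setting and the statements. All theorems are proved in Section~\ref{se:proof}.

\section{Main Results}\label{se:main}

The time horizon is $1$, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor. Let $\bD$ be a nonempty compact convex subset of $\S^d_+$, the nonnegative definite matrices in the space $\S^d$ of symmetric $d\times d$ matrices. We write $r_\bD$ and $R_\bD$ for the smallest and the largest eigenvalue occurring in $\bD$.

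\paragraph{Continuous-Time Formulation.}
Equip $\Omega=C([0,1];\R^d)$ with the uniform norm $\|\cdot\|_\infty$ and the canonical process $B$. Let $\cP_\bD$ consist of the laws under which $B$ is a martingale with $B_0=0$ and $d\br{B}_t/dt\in\bD$ almost everywhere. The $G$-expectation of a payoff $\xi:\Omega\to\R$ is
\[
  \cE_\bD(\xi)=\sup_{P\in\cP_\bD}E^P[\xi].
\]

\paragraph{Discrete-Time Formulation.}
An \emph{increment family} for $\bD$ is a weakly closed convex set $\Theta$ of centered laws on a ball $\{|y|\leq K\}$, such that the set of their covariance matrices is $\bD$. For $x=(x_0,\dots,x_n)$, let $\widehat x\in\Omega$ be the linear interpolation of the points $(k/n,x_k)$. We set
\[
  \hE^n_\Theta(\xi)=\sup_M E\big[\xi(\widehat M/\sqrt n)\big],
\]
where $M=(M_k)_{k=0}^n$ starts at $0$ and the conditional law of each increment, given the past, belongs to $\Theta$. For Lipschitz $\xi$, dynamic programming gives $\hE^n_\Theta(\xi)=u_0(0)/\sqrt n$, where $u_n(x)=\sqrt n\,\xi(\widehat x/\sqrt n)$ and
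\begin{equation}\label{eq:DP}
  u_{k-1}(x_0,\dots,x_{k-1})=\sup_{\nu\in\Theta}\int u_k(x_0,\dots,x_{k-1},x_{k-1}+y)\,\nu(dy).
\end{equation}

\begin{remark}\label{rk:examples}
(i) The model of~\cite[Theorem~2.2]{DNS} corresponds to the family $\Theta_\bD$ of centered laws with covariance in $\bD$ that are carried by $\{d\,r_\bD\leq|y|^2\leq d\,R_\bD\}$. It contains the law of $\sqrt A\,\eta$ for $A\in\bD$ and $\eta$ uniform on $\{-1,1\}^d$. The factor $d$ is printed as $d^2$ in~\cite{DNS}. In the lower bound this has to be corrected, since otherwise the family is empty when $d\ge2$ and $\bD$ consists of the identity. In the upper bound, either factor can be used for our results.

(ii) Let $\eta_1,\eta_2,\dots$ be i.i.d., bounded and centered, with identity covariance. The strong formulations in~\cite{DNS,Dolinsky} optimize over the martingales $\sum_k\sqrt{A_k}\,\eta_k$ with predictable $A_k\in\bD$. Their value is given by~\eqref{eq:DP}, with $\Theta$ the closed convex hull of the laws of $\sqrt A\,\eta_1$, $A\in\bD$. Peng's central limit theorem for bounded centered variables is covered in the same way.
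\end{remark}

\paragraph{Rate of Convergence.}
We measure the error by
\[
  \err_n(\Theta)=\sup\big\{|\hE^n_\Theta(\xi)-\cE_\bD(\xi)|:\ \xi\mbox{ is $1$-Lipschitz on }\Omega\big\}.
\]

\begin{theorem}\label{th:upper}
For every $\bD$, every increment family $\Theta$ for $\bD$ and all $n\geq1$,
\[
  \err_n(\Theta)\leq Cn^{-1/3},
\]
where $C$ depends only on $d$ and $K$.
\end{theorem}

The order is optimal for the model of~\cite{DNS}, even for a fixed payoff.

\begin{theorem}\label{th:lower}
Let $d\geq2$, $\bD=\{A\in\S^d_+:A_{11},\dots,A_{dd}\leq2\}$, $\Theta=\Theta_\bD$ and $\beta=1/3$. Then
\begin{equation}\label{eq:lower}
  \liminf_{n\to\infty}n^{\beta}\err_n(\Theta)>0,
\end{equation}
and there is a bounded Lipschitz function $\xi$ such that
\begin{equation}\label{eq:lowerFixed}
  \limsup_{n\to\infty}n^{\beta}\big(\hE^n_\Theta(\xi)-\cE_\bD(\xi)\big)>0.
\end{equation}
\end{theorem}

The example needs both a second dimension and degenerate covariances, as the next result shows.

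\begin{theorem}\label{th:scalar}
Let $\Theta$ be an increment family for $\bD$. The constants below may depend on $\Theta$.
\begin{enumerate}
\item If $d=1$ or $r_\bD>0$, then $\err_n(\Theta)\leq Cn^{-2/5}$.
\item If $d=1$, $\bD=[0,2]$ and $\Theta$ consists of all centered laws on $[-2,2]$ with variance at most $2$, then~\eqref{eq:lower} and~\eqref{eq:lowerFixed} hold with $\beta=2/5$.
\item Let $d=1$. Suppose that, for some $K'$, every $\nu\in\Theta$ satisfies
\begin{equation}\label{eq:skew}
  \Big|\int y^3\,\nu(dy)\Big|\leq K'\min(R_\bD-a,\,a-r_\bD),\qquad a:=\int y^2\,\nu(dy).
\end{equation}
Then $\err_n(\Theta)\leq Cn^{-8/17}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$, the family $\Theta_\bD$ satisfies~\eqref{eq:skew}. Indeed, for $c\in\{r_\bD,R_\bD\}$ we have $\int y^3d\nu=\int y(y^2-c)\,d\nu$, and $y^2-c$ has constant sign. We have not determined the optimal exponent for this family. It lies in $[8/17,1/2]$, the upper limit being given by $\bD=\{1\}$ and $\xi(\omega)=\dist(\omega_1,n^{-1/2}\Z)$. We also do not know whether $2/5$ is optimal when $r_\bD>0$.
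\end{remark}

The bounds extend to less regular payoffs.

\begin{corollary}
Suppose that $\err_n(\Theta)\leq Cn^{-\beta}$ for all $n$, with $\beta\le1/2$.
\begin{enumerate}
\item If $\xi$ has a concave modulus of continuity $\varpi$, then $|\hE^n_\Theta(\xi)-\cE_\bD(\xi)|\leq (C+2)\,\varpi(n^{-\beta})$.
\item If $|\xi(\omega)-\xi(\omega')|\leq ce^{c\|\omega\|_\infty+c\|\omega'\|_\infty}\|\omega-\omega'\|_\infty$ for some $c$, then the error is at most $C'n^{-\beta}e^{C'\sqrt{\log n}}$ for some $C'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), put $L=n^\beta\varpi(n^{-\beta})$. The function $\inf_{\omega'}\{\xi(\omega')+L\|\cdot-\omega'\|_\infty\}$ is $L$-Lipschitz and lies within $\varpi(n^{-\beta})$ of $\xi$. For (ii), compose $\xi$ with the pointwise projection onto the ball of radius $\varrho=C''\sqrt{\log (n+1)}$. The result is $ce^{2c\varrho}$-Lipschitz. Since $\|\cdot\|_\infty$ has uniformly sub-Gaussian tails under all the laws involved, both values change by $O(1/n)$ if $C''$ is large.
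\end{proof}

\section{Proofs and Ramifications}\label{se:proof}

The first three subsections establish the upper bounds, and the last one the lower bounds.

\subsection{Comparison of Discrete Models}

The upper bounds follow from a statement in which continuous time does not appear.

\begin{proposition}\label{pr:compare}
Let $\Theta,\Theta'$ be increment families for $\bD$, carried by the ball of radius $K$, and let $\xi$ be $1$-Lipschitz. Then $\hE^n_\Theta(\xi)-\hE^n_{\Theta'}(\xi)\leq Cn^{-\beta}$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\beta=1/3$, with $C=C(d,K)$;
\item $\beta=2/5$, if $d=1$ or $r_\bD>0$, with $C=C(d,K,\bD)$;
\item $\beta=8/17$, if $d=1$ and both families satisfy~\eqref{eq:skew}, with $C=C(K,K',\bD)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:upper} and Theorem~\ref{th:scalar}(i),(iii)]
By~\cite[Theorem~2.1]{Dolinsky}, $\hE^n_\Theta(\xi)\to\cE_\bD(\xi)$ for Lipschitz $\xi$ and the families of Remark~\ref{rk:examples}(ii); see also~\cite[Theorem~3.8]{DNS}. By Proposition~\ref{pr:compare}(a), the convergence then holds for every increment family.

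Let $\Theta^{(2)}$ be the closed convex hull of the laws of $(Y_1+Y_2)/\sqrt2$, where the law of $Y_1$ and the conditional law of $Y_2$ given $Y_1$ belong to $\Theta$. It is an increment family for $\bD$, with radius $\sqrt2K$. It also inherits~\eqref{eq:skew}, with a larger $K'$. To see this, let $a_1=E[Y_1^2]$, $a_2=E[Y_2^2|Y_1]$, $a=(a_1+E[a_2])/2$ and $c\in\{r_\bD,R_\bD\}$. Then
\[
  E[(Y_1+Y_2)^3]=E[Y_1^3]+E[Y_2^3]+3E[Y_1(a_2-c)]
\]
and $|a_1-c|+E|a_2-c|=2|a-c|$. Moreover, \eqref{eq:skew} passes to closed convex hulls because its right-hand side is concave in $a$.

Two steps of~\eqref{eq:DP} for $\Theta$ amount to one step for $\Theta^{(2)}$. Hence $\hE^n_{\Theta^{(2)}}(\xi)$ is the $2n$-step value for $\Theta$ when the path is interpolated through its even-numbered points only. This changes the rescaled path by at most $K/\sqrt{n}$. Proposition~\ref{pr:compare}, applied in both directions to $\Theta$ and $\Theta^{(2)}$, now gives
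\[
  |\hE^{2n}_\Theta(\xi)-\hE^n_\Theta(\xi)|\leq Cn^{-\beta}.
\]
Summing over $n,2n,4n,\dots$ yields the claims.
\end{proof}

We now prepare the proof of Proposition~\ref{pr:compare}. Let $u_k$ solve~\eqref{eq:DP} for $\Theta'$. By induction, $u_k$ is $1$-Lipschitz for the norm $\max_j|x_j|$. Fix a martingale $M$ admissible for $\Theta$. Let $(\cF_k)$ be its filtration, and write $E_k$ and $\Var_k$ for conditional mean and variance given $\cF_k$. (The variance of a vector is the sum of the variances of its components.) Let $\mu_k$ and $A_k$ be the conditional law and covariance of $M_k-M_{k-1}$. Choose $\nu_k\in\Theta'$ with covariance $A_k$, as a Borel function of $A_k$. We have to prove that
\[
  \Xi:=E[u_n(M)]-u_0(0)\leq C\delta,\qquad \delta:=n^{1/2-\beta},
\]
and we may assume $\Xi\geq0$. Sums over $k$ run from $1$ to $n$.

\paragraph{Removing the Path Dependence.}
For $\rho\geq\delta$ and $y\in\R^d$, define
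\[
  w^\rho_k(y)=\inf\big\{u_k(x_0,\dots,x_{k-1},y):\ |x_j-M_j|\leq2\rho\mbox{ for all }j<k\big\},
\]
so that $w_0^\rho=u_0$. This is an $\cF_{k-1}$-measurable, $1$-Lipschitz function of $y$, and
\begin{equation}\label{eq:close}
  |w_k^\rho(y)-u_k(M_0,\dots,M_{k-1},y)|\leq2\rho.
\end{equation}
Suppose that $|y-M_{k-1}|\leq2\rho$. If $(x_0,\dots,x_{k-2})$ is admissible in the definition of $w^\rho_{k-1}$, then $(x_0,\dots,x_{k-2},y)$ is admissible for $w^\rho_k$. Hence~\eqref{eq:DP} gives, for all $\nu\in\Theta'$,
\begin{equation}\label{eq:defect}
  D_k^\nu(y):=w^\rho_{k-1}(y)-\int w^\rho_k(y+y')\,\nu(dy')\geq0.
\end{equation}
We write $D_k$ for $D_k^{\nu_k}$.

\paragraph{Mollification.}
For $i\geq0$, let $\cC_i$ be the set of smooth functions $\phi$ supported in $\{|z|\leq2-2^{-i}\}$ such that $|\partial^\alpha\phi|\leq2^{(i+|\alpha|)^2}$ for all multi-indices $\alpha$. Then $\cC_i\subseteq\cC_{i+1}$ and $\partial_l\cC_i\subseteq\cC_{i+1}$.

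There is a function $\chi_i\geq0$, equal to one on $\{|z|\leq2-2^{-i}\}$, with $\chi_i/C\in\cC_{i+1}$ for some $C=C(d)$. Indeed, the derivatives of order $j$ of the bump $\exp(-1/(1-|z|^2))$ are bounded by $C^{j+1}(j!)^2$. Normalize this bump, scale it to radius $2^{-i-2}$ and convolve it with the indicator of the ball of radius $2-3\cdot2^{-i-2}$. The derivatives of order $j$ of the result are at most $2^{(i+2)j}C^{j+1}(j!)^2\leq C'2^{(i+1+j)^2}$.

For $\phi\in\cC_i$, set
\[
  v_k(y)=v_k^{\rho,\phi}(y)=\int w_k^\rho(y+\rho z)\phi(z)\,dz,\qquad
  Q_k=\int v_k(M_{k-1}+y)\,(\mu_k-\nu_k)(dy).
\]
Then $\partial_lv^{\rho,\phi}=-\rho^{-1}v^{\rho,\partial_l\phi}$ and
\begin{equation}\label{eq:drift}
  E_{k-1}[v_k(M_k)]-v_{k-1}(M_{k-1})=Q_k-\int D_k(M_{k-1}+\rho z)\phi(z)\,dz.
\end{equation}
The quantity to be estimated is
\[
  U_i=1+\sup_{\rho\geq\delta}\ \sup_{\phi\in\cC_i}\ \rho^{-1}E\sum_k|Q_k|.
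\]
It is nondecreasing in $i$. We write $a\lesssim b$ for $a\leq C^{(i+1)^2}b$, where $C$ depends only on the data listed in Proposition~\ref{pr:compare}. We also abbreviate $U:=U_{i+200}$; the shift leaves room for all the derivatives taken below. Since $|\nabla v_k|\lesssim1$, we have the crude bound $U_i\lesssim n$.

By a \emph{field} we mean a sequence $f=(f_k)_{k=0}^n$ of smooth functions from $\R^d$ to a Euclidean space, with $f_0$ deterministic and $f_k$ being $\cF_{k-1}$-measurable. All our fields are bounded, together with their derivatives, on bounded sets. We put
\[
  \cV(f)=E|f_n(M_n)-f_0(0)|+E\sum_k\big|E_{k-1}[f_k(M_k)]-f_{k-1}(M_{k-1})\big|.
\]

\begin{lemma}\label{le:drift}
We have $\Xi\leq C\delta U_1$. Moreover, for $\rho\geq\delta$ and $\phi\in\cC_i$,
\begin{enumerate}
\item $E\sum_k\int D_k(M_{k-1}+\rho z)|\phi(z)|\,dz\lesssim\rho U_{i+1}$;
\item the expected sum of the absolute values of~\eqref{eq:drift} is $\lesssim\rho U_{i+1}$;
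\item $|\nabla^jv_k|\lesssim\rho^{1-j}$ and $\cV(\nabla^jv)\lesssim\rho^{1-j}U$ for $1\leq j<200$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\chi_i$ as test function. By~\eqref{eq:close} and the Lipschitz property, $E[v_n(M_n)]-v_0(0)\geq(\Xi-6\rho)\int\chi_i$. Summing~\eqref{eq:drift}, we obtain
\[
  \Xi\int\chi_i+E\sum_k\int D_k(M_{k-1}+\rho z)\chi_i(z)\,dz\leq C\rho\,U_{i+1}.
\]
Both terms on the left are nonnegative. The choice $i=0$, $\rho=\delta$ gives the first claim, and (i) follows from $|\phi|\leq2^{i^2}\chi_i$. Then (ii) follows from~\eqref{eq:drift}. For (iii), use $|\nabla v^{\rho,\phi}|\leq\int|\phi|$ and (ii), together with $\partial^\alpha v^{\rho,\phi}=(-\rho)^{-|\alpha|}v^{\rho,\partial^\alpha\phi}$ and $\partial^\alpha\phi\in\cC_{i+|\alpha|}$.
\end{proof}

It is enough to bound $U_i$ by a power less than one of a later term. The argument is a variant of the iteration lemmas of elliptic regularity theory, cf.~\cite{GG}.

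\begin{lemma}\label{le:iteration}
If $U_i\lesssim U^{\vartheta}$ for all $i$, with a fixed $\vartheta<1$, then $\Xi\leq C\delta$.
\end{lemma}

\begin{proof}
Iterating $N$ times gives
\[
  \log U_1\leq C\sum_{j<N}\vartheta^j(200j+2)^2+\vartheta^N\log U_{1+200N}.
\]
Since $U_i\lesssim n$, the last term tends to zero as $N\to\infty$. Thus $U_1\leq C$, and Lemma~\ref{le:drift} applies.
\end{proof}

\subsection{Upper Bound in the General Case}

Let $\sup_k$ denote the supremum over the ball $\{x:|x-M_{k-1}|\leq K\}$. For a field $f$ we set
\[
  e_k(f)=\sup\nolimits_k\big|\nabla f_k\sqrt{A_k}\big|,
\]
where the matrix acts on the index of differentiation. Both $\mu_k$ and $\nu_k$ are carried by the range of $A_k$. For $y$ in that range, put $\zeta(y)=A_k^{-1/2}y$, the inverse being taken on the range. Then
\begin{equation}\label{eq:zeta}
  \sup\nolimits_k|\nabla f_k\,y|\leq|\zeta(y)|\,e_k(f),\qquad \int|\zeta|^2d\mu_k=\int|\zeta|^2d\nu_k\leq d.
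\end{equation}

\begin{lemma}\label{le:jensen}
Let $f$ be a field and $Z_k=f_k(M_k)$.
\begin{enumerate}
\item If $\Phi$ is convex and $L$-Lipschitz, then $\Gamma_k:=E_{k-1}[\Phi(Z_k)]-\Phi(E_{k-1}[Z_k])$ satisfies $E\sum_k\Gamma_k\leq L\,\cV(f)$.
\item If $|f|\leq b$, then $E\sum_k\Var_{k-1}(Z_k)\leq2b\,\cV(f)$.
\item $e_k(f)\leq\Var_{k-1}(Z_k)^{1/2}+Ce_k(\nabla f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[
  E\sum_k\Gamma_k=E[\Phi(Z_n)-\Phi(Z_0)]-E\sum_k\big(\Phi(E_{k-1}[Z_k])-\Phi(Z_{k-1})\big).
\]

(ii) Use the same identity with $\Phi(z)=|z|^2$, which is $2b$-Lipschitz on the ball of radius $b$.

(iii) Let $X=M_k-M_{k-1}$. Then $Z_k=f_k(M_{k-1})+\nabla f_k(M_{k-1})X+\epsilon$, where $|\epsilon|\leq K|\zeta(X)|e_k(\nabla f)$. The linear term has conditional variance $|\nabla f_k(M_{k-1})\sqrt{A_k}|^2$. By~\eqref{eq:zeta},
\[
  |\nabla f_k(M_{k-1})\sqrt{A_k}|\leq\Var_{k-1}(Z_k)^{1/2}+K\sqrt d\,e_k(\nabla f).
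\]
Passing from the center of the ball to another point adds at most $Ke_k(\nabla f)$.
\end{proof}

We shall apply (i) to the Hessian of $v$. The Hessian can only be controlled in the directions in which $M$ moves, so we need a convex function whose curvature is adapted to each direction separately.

\begin{lemma}\label{le:matrix}
For each $h>0$ there is a smooth convex function $\Phi:\S^d\to\R$, with Lipschitz constant $\pi\sqrt d/2$, such that for all $H,\bar H\in\S^d$ and $y\in\R^d$,
\begin{multline*}
  h\,\big(y'(H-\bar H)y\big)^2\leq2|y|^2\big(h^2|y|^2+|Hy|^2+|\bar Hy|^2\big)\\
  \times\big(\Phi(H)-\Phi(\bar H)-\nabla\Phi(\bar H)\cdot(H-\bar H)\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Phi(H)=\tr F(H)$, where $F'(x)=\arctan(x/h)$. Then $\nabla\Phi(H)=F'(H)$, which gives the Lipschitz bound. Put $\Delta=H-\bar H$, $H_s=\bar H+s\Delta$ and $\varphi(s)=\Phi(H_s)$. Fix $s\in[0,1]$ and use an orthonormal eigenbasis of $H_s$, with eigenvalues $\lambda_p$. The Daleckii--Krein formula \cite[Theorem~V.3.3]{Bhatia} states that
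\[
  \varphi''(s)=\sum_{p,q}\frac{F'(\lambda_p)-F'(\lambda_q)}{\lambda_p-\lambda_q}\,\Delta_{pq}^2,
\]
where the quotient means $F''(\lambda_p)$ if $\lambda_p=\lambda_q$. Let $\sigma_p=(h^2+\lambda_p^2)^{1/2}$. Since
\[
  \sin\big(F'(\lambda_p)-F'(\lambda_q)\big)=\frac{h(\lambda_p-\lambda_q)}{\sigma_p\sigma_q},
\]
the quotient is at least $h/(\sigma_p\sigma_q)$. In particular, $\Phi$ is convex. By the Cauchy--Schwarz inequality,
\[
  (y'\Delta y)^2\leq\sum_{p,q}\frac{\Delta_{pq}^2}{\sigma_p\sigma_q}\Big(\sum_p\sigma_py_p^2\Big)^2\leq\frac{\varphi''(s)}{h}\,|y|^2\big(h^2|y|^2+|H_sy|^2\big).
\]
Now use $|H_sy|^2\leq|Hy|^2+|\bar Hy|^2$ and integrate against $(1-s)\,ds$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:compare}(a)]
Fix $\phi\in\cC_i$ and $\rho\geq\delta=n^{1/6}$.

\emph{1. Second derivatives.} Let $1\le j\le 4$. By Lemmas~\ref{le:drift}(iii) and~\ref{le:jensen}(ii),
\[
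  E\sum_k\Var_{k-1}\big(\nabla^jv_k(M_k)\big)\lesssim\rho^{2-2j}U.
\]
For $j\le3$, apply Lemma~\ref{le:jensen}(iii) to $\nabla^jv$ and then to $\nabla^{j+1}v$. The remaining term is $e_k(\nabla^{j+2}v)\lesssim\rho^{-j-2}$, and $n\rho^{-2j-4}\leq\rho^{2-2j}$. Therefore
\begin{equation}\label{eq:energy}
  E\sum_ke_k(\nabla v)^2\lesssim U,\qquad E\sum_ke_k(\nabla^3v)^2\lesssim\rho^{-4}U.
\end{equation}

\emph{2. Third derivatives.} Let $h>0$. Let $\Gamma_k$ be as in Lemma~\ref{le:jensen}(i), for $f=\nabla^2v$ and the function $\Phi$ of Lemma~\ref{le:matrix}. Then
\begin{equation}\label{eq:gap}
  E\sum_k\Gamma_k\lesssim\rho^{-1}U.
\end{equation}
Condition on $\cF_{k-1}$, and fix $y$ in the range of $A_k$ with $|y|\leq K$. Put $H=\nabla^2v_k(M_k)$ and $\bar H=E_{k-1}[H]$. By~\eqref{eq:zeta}, both $|Hy|$ and $|\bar Hy|$ are at most $|\zeta(y)|e_k(\nabla v)$. Taking the conditional expectation in Lemma~\ref{le:matrix} gives
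\[
  \Var_{k-1}(y'Hy)^{1/2}\leq C(\Gamma_k/h)^{1/2}\big(h+|\zeta(y)|e_k(\nabla v)\big).
\]
We apply Lemma~\ref{le:jensen}(iii) to the scalar function $y'\nabla^2v_k\,y$ and use~\eqref{eq:zeta} once more. This yields
\[
  \sup\nolimits_k|\nabla^3v_k[y,y,y]|\leq C|\zeta(y)|\Big((\Gamma_k/h)^{1/2}\big(h+|\zeta(y)|e_k(\nabla v)\big)+e_k(\nabla^3v)\Big).
\]
The laws $\mu_k$ and $\nu_k$ have the same moments up to order two. Hence Taylor's formula and~\eqref{eq:zeta} give
\[
  |Q_k|\leq C(\Gamma_k/h)^{1/2}\big(h+e_k(\nabla v)\big)+Ce_k(\nabla^3v).
\]

\emph{3. Summation.} By~\eqref{eq:energy}, \eqref{eq:gap} and the Cauchy--Schwarz inequality,
\[
  E\sum_k|Q_k|\lesssim\Big(\frac{U}{\rho h}\Big)^{1/2}\big(h\sqrt n+U^{1/2}\big)+\sqrt n\,\rho^{-2}U^{1/2}.
\]
With $h=(U/n)^{1/2}$ and $n\le\rho^6$, the right-hand side is
\[
  2n^{1/4}\rho^{-1/2}U^{3/4}+\sqrt n\,\rho^{-2}U^{1/2}\leq3\rho\,U^{3/4}.
\]
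Thus $U_i\lesssim U^{3/4}$, and Lemma~\ref{le:iteration} completes the proof.
\end{proof}

\subsection{Upper Bound in the Scalar and Nondegenerate Cases}

Assume now that $d=1$ or $r_\bD>0$. Then all eigenvalues of $A_k$ are comparable to $a_k:=\tr A_k$. This lets us start the chain of estimates one derivative lower. For a field $f$ and a nonnegative process $g$, write
\[
  g^l_k=\sup\nolimits_k|\nabla^lf_k|,\qquad \|g\|_p=\Big(\frac1nE\sum_ka_kg_k^p\Big)^{1/p}.
\]

\begin{lemma}\label{le:interpolation}
If $f$ is real-valued and $1\leq q<2p/(p+1)$, then
\[
  \|g^1\|_q\leq C\big(\cV(f)\|g^0\|_p/n\big)^{1/2}+C\|g^2\|_q,
\]
where $C$ may also depend on $p$ and $q$.
\end{lemma}

\begin{proof}
Define $\alpha>0$ by $\frac1q=\frac12+\frac{1+\alpha}{2p}$. For $h>0$, let $\Phi$ be even with $\Phi''(x)=h^\alpha(h+|x|)^{-1-\alpha}$. This function is $1/\alpha$-Lipschitz. In the notation of Lemma~\ref{le:jensen} we have $|Z_k|\leq g_k^0$, so that
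\[
  \Gamma_k\geq\tfrac12h^\alpha(h+g_k^0)^{-1-\alpha}\Var_{k-1}(Z_k).
\]
On $\{a_k>0\}$, Lemma~\ref{le:jensen}(iii) therefore gives
\[
  g^1_k\leq C(\Gamma_k/a_k)^{1/2}h^{-\alpha/2}(h+g_k^0)^{(1+\alpha)/2}+Cg_k^2.
\]
By H\"older's inequality and Lemma~\ref{le:jensen}(i), the first term has $q$-norm at most
\[
  C(\cV(f)/n)^{1/2}h^{-\alpha/2}(h+\|g^0\|_p)^{(1+\alpha)/2}.
\]
It remains to let $h\downarrow\|g^0\|_p$.
\end{proof}

\begin{lemma}\label{le:higher}
In cases (b) and (c), for $\rho\geq\delta$, $\phi\in\cC_i$ and $j\in\{3,4\}$,
\[
  E\sum_ka_k\sup\nolimits_k|\nabla^jv_k|\lesssim\rho^{3-j}(n/\rho^2)^{2^{-j}}U^{1-2^{-j}}.
\]
The same bound holds for $\rho\,\nabla v$ in place of $v$.
\end{lemma}

\begin{proof}
Let $f=v^{\rho,\phi}-v^{2\rho,\phi}$. By~\eqref{eq:close}, $|f|\lesssim\rho$. Together with Lemma~\ref{le:drift}, this shows that
\begin{equation}\label{eq:difference}
  |\nabla^lf|\lesssim\rho^{1-l},\qquad\cV(\nabla^lf)\lesssim\rho^{1-l}U
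\end{equation}
for $0\leq l<200$, now including $l=0$. Put $\tau=\rho^2U/n$ and $p_j=1+4^{-j}$, so that $p_{j+1}<2p_j/(p_j+1)$. We claim that for $0\leq j\leq4$ and $j\leq l\leq5+33(4-j)$,
\begin{equation}\label{eq:induction}
  \|g^l\|_{p_j}\lesssim\rho^{1-l}\tau^{1-2^{-j}}.
\end{equation}
For $j=0$ this follows from~\eqref{eq:difference}. Suppose that it holds for some $j<4$. Applying Lemma~\ref{le:interpolation} to the components of $\nabla^{l-1}f$, we get
\[
  \|g^l\|_{p_{j+1}}\lesssim\rho^{1-l}\tau^{1-2^{-j-1}}+\|g^{l+1}\|_{p_{j+1}}
\]
whenever $l-1$ lies in the range for $j$. We use this for $l,l+1,\dots,l+33$. As $n\leq\rho^{34}$, the term left over is $\|g^{l+34}\|_{p_{j+1}}\lesssim\rho^{1-l}/n$. It is absorbed because $\tau\geq1/n$. This proves~\eqref{eq:induction}.

Since $\|\cdot\|_1\leq C\|\cdot\|_{p_j}$, the cases $l=j$ and $l=j+1$ give the asserted bounds with $f$ in place of $v$. For $j\geq3$ the total power of $\rho$ is negative, so we can sum over the scales $\rho,2\rho,4\rho,\dots$ The sum of the corresponding fields $f$ telescopes, and $\nabla^lv^{2^s\rho,\phi}\to0$ uniformly as $s\to\infty$ for $l\geq3$.
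\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:compare}(b),(c)]
(b) Taylor's formula gives $|Q_k|\leq Ca_k\sup_k|\nabla^3v_k|$. For $\rho\geq n^{1/10}$, Lemma~\ref{le:higher} yields
\[
  E\sum_k|Q_k|\lesssim n^{1/8}\rho^{-1/4}U^{7/8}\leq\rho\,U^{7/8},
\]
and Lemma~\ref{le:iteration} applies.

(c) Write $r=r_\bD$, $R=R_\bD$ and $s_k=\min(R-a_k,a_k-r)\leq a_k$. By~\eqref{eq:skew},
\[
  |Q_k|\leq Cs_k|v_k'''(M_{k-1})|+Ca_k\sup\nolimits_k|v_k^{(4)}|.
\]
If $r=R$, the first term vanishes. Otherwise, pick $\nu^r,\nu^R\in\Theta'$ with variances $r$ and $R$. Their third moments vanish by~\eqref{eq:skew}. We take for $\nu_k$ the mixture of these two laws that has variance $a_k$. Both weights are at least $s_k/(R-r)$, so~\eqref{eq:defect} implies
\[
  D_k\geq\frac{s_k}{R-r}\,\big|D_k^{\nu^r}-D_k^{\nu^R}\big|\quad\mbox{on }\{|y-M_{k-1}|\leq2\rho\}.
\]
Let $\tilde v=v^{\rho,\phi'}=-\rho v'$. Then
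\begin{align*}
  \int\big(D_k^{\nu^r}-D_k^{\nu^R}\big)(M_{k-1}+\rho z)\phi'(z)\,dz&=\int\tilde v_k(M_{k-1}+y)\,(\nu^R-\nu^r)(dy)\\
  &=\tfrac12(R-r)\,\tilde v_k''(M_{k-1})+O\big(\sup\nolimits_k|\tilde v_k^{(4)}|\big).
\end{align*}
It follows that
\[
  \rho\,s_k|v_k'''(M_{k-1})|\leq C\int D_k(M_{k-1}+\rho z)|\phi'(z)|\,dz+Ca_k\sup\nolimits_k|\tilde v_k^{(4)}|.
\]
For $\rho\geq\delta=n^{1/34}$, Lemmas~\ref{le:drift}(i) and~\ref{le:higher} now give
\[
  E\sum_k|Q_k|\lesssim U+n^{1/16}\rho^{-9/8}U^{15/16}\leq U+\rho\,U^{15/16}.
\]
Since $U\lesssim n=\delta^{34}$, we have $U/\delta\lesssim U^{33/34}$. Hence $U_i\lesssim U^{33/34}$, and Lemma~\ref{le:iteration} applies.
\end{proof}

\subsection{Lower Bound}

We prove Theorem~\ref{th:lower} and Theorem~\ref{th:scalar}(ii) together. The plan is to build a functional of the path that is a local supermartingale in every continuous-time model, but drifts upward along a skewed random walk. The walk returns periodically to a coarse lattice. The functional reads its parameters from these lattice points, so small perturbations of the path do not affect them. For $d\geq2$, the second coordinate is used to cancel the fluctuations of the functional.

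\begin{proof}[Proof of~\eqref{eq:lower}]
We rescale paths to $t\mapsto\sqrt n\,\omega_{t/n}$ on $[0,n]$, which preserves the condition $d\br{B}_t/dt\in\bD$. Let $b$ be a large integer, to be fixed in Step~4. Given an integer $\ell$, put
\[
  \Lambda=b\ell,\quad m=\Lambda^2\ell^2,\quad\lambda=m^{-1/2},\quad\theta=\Lambda^{-2},\quad
  J=\begin{cases}\Lambda^2,&d\geq2,\\ \Lambda^6,&d=1.\end{cases}
\]
We take the largest $\ell$ with $2mJ\leq n$. For fixed $b$, it is of order $n^{1/2-\beta}$, and $\ell\le n^{1/2-\beta}$. We assume that $\ell$ is large and consider paths only on $[0,2mJ]$. In this proof, the constants $C,C_0,C_1,C_2$ do not depend on $b$ or $\ell$.

\emph{1. The functional.} Let $s_j=2jm$ and $t_j=s_j+m$. For a real continuous path $\omega$, let $c_j$ be the point of $\ell\Z$ nearest to $\omega_{s_j}$, with ties resolved upward. Starting from $\pi_0=0$, define
\begin{gather*}
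  h_j(t,y)=e^{\lambda(y-c_j)-\lambda^2(t-s_j)},\qquad f_j(t,y)=\pi_jy+\lambda^{-1}h_j(t,y),\\
  \pi_{j+1}=(1-\theta)\pi_j+\epsilon_j,\qquad\epsilon_j=h_j(t_j,c_{j+1})-1.
\end{gather*}
Define the continuous adapted process $I=I(\omega)$ by $I_0=0$ and, for $0\le j<J$,
\begin{align*}
  I_t-I_{s_j}&=f_j(t,\omega_t)-f_j(s_j,\omega_{s_j}),&&t\in[s_j,t_j],\\
  I_t-I_{t_j}&=\partial_yf_j(t_j,\omega_{t_j})(\omega_t-\omega_{t_j}),&&t\in[t_j,s_{j+1}].
\end{align*}
Suppose that $\omega$ is a continuous martingale with $d\br{\omega}_t\leq2\,dt$. Then $I$ is a local supermartingale, because its drift is $\lambda h_j(\frac12d\br{\omega}_t-dt)$ on $[s_j,t_j]$ and zero on $[t_j,s_{j+1}]$.

\emph{2. The walk.} Let $S_0=0$. Between $s_j$ and $t_j$, the walk $S$ makes independent steps $X$, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Between $t_j$ and $s_{j+1}$, it makes symmetric steps $\pm1$ until it is in $\ell\Z$, and then stays there. We interpolate $S$ linearly and evaluate the objects of Step~1 along $S$.

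From any point, the mean time to reach $\ell\Z$ is at most $\ell^2/4$. Therefore
\begin{equation}\label{eq:landing}
  S_{s_j}\in\ell\Z\quad\mbox{for all }j\leq J
\end{equation}
holds with probability at least $1-J4^{-\Lambda^2}$, which tends to one.

Since $E[X^2]=E[X^3]=2$, we have $\kappa:=E[e^{\lambda X-\lambda^2}]-1=\lambda^3/3+O(\lambda^4)$. Thus $h_j(k,S_k)$ is a submartingale for $s_j\leq k\leq t_j$. Let $\bar h_j$ be its maximum. We have $m\lambda^2=1$, $|S_{s_j}-c_j|\leq\ell$, $|S_{t_j}-c_{j+1}|\leq2\ell$ and $\lambda\ell=1/\Lambda$. These facts and Doob's inequality give $\bar h_j\geq1/2$ and
\[
  E_{s_j}[\bar h_j^2]\leq C,\qquad E_{s_j}[\epsilon_j^2]\leq C,\qquad|E_{s_j}[\epsilon_j]|\leq C/\Lambda,
\]
where $E_k$ now refers to the filtration of $S$.

We split each $\epsilon_j$ into its conditional mean and a martingale difference. The formula $\pi_j=\sum_{l<j}(1-\theta)^{j-1-l}\epsilon_l$ then yields $E[\pi_j^2]\leq C\Lambda^2$. Summation by parts shows that $\max_j|\pi_j|\leq2\max_j|\sum_{l<j}\epsilon_l|$. Hence $\Pi:=\max_{j<J}(|\pi_j|+\bar h_j)$ satisfies
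\[
  E[\Pi^2]^{1/2}\leq C(\sqrt J+J/\Lambda)\leq CJ/\Lambda.
\]
It follows that
\begin{equation}\label{eq:Y}
  Y:=\ell\,\Pi+\sum_{j<J}\big(\lambda\ell^2\bar h_j+\theta\ell|\pi_j|\big)\quad\mbox{satisfies}\quad E[Y]\leq CJ/b.
\end{equation}

Let $I_k(S)=N_k+G_k$ be the Doob decomposition at integer times, with $N$ the martingale part. For $s_j<k\leq s_{j+1}$ and $k'=\min(k-1,t_j)$,
\begin{equation}\label{eq:Nbound}
  |N_k-N_{k-1}|\leq C_0\big(|\pi_j|+h_j(k',S_{k'})\big).
\end{equation}
The process $G$ is nondecreasing, and its increment over $[s_j,s_{j+1}]$ is
\[
  \frac{\kappa}{\lambda}\sum_{s_j\leq k<t_j}h_j(k,S_k).
\]
Since $m\kappa/\lambda\to1/3$, this increment has conditional mean at least $1/4$ and bounded second moment. By Chebyshev's inequality, $G_{2mJ}\geq J/5$ with probability tending to one.

\emph{3. Stability.} Suppose that~\eqref{eq:landing} holds and that $\|\omega-S\|_\infty\leq\ell/4$. We claim that
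\begin{equation}\label{eq:stable}
  |I_t(\omega)-I_{[t]}(S)|\leq CY\quad\mbox{for all }t,
\end{equation}
where $[t]$ is the integer part of $t$.

The paths $\omega$ and $S$ have the same points $c_j$, and hence the same $\pi_j$, $h_j$ and $f_j$. On $[t_j,s_{j+1}]$, the path $\omega$ stays within $2\ell$ of $S_{t_j}$. In that region $0\leq\partial_{yy}f_j(t_j,\cdot)\leq C\lambda\bar h_j$, so
\[
  I_t-I_{t_j}=f_j(t_j,\omega_t)-f_j(t_j,\omega_{t_j})+O(\lambda\ell^2\bar h_j).
\]
Next, consider $F_j=f_j(t_j,\cdot)-f_{j+1}(s_{j+1},\cdot)$. By the definition of $\pi_{j+1}$, we have $F_j'(c_{j+1})=\theta\pi_j$. Moreover, $|F_j''|\leq C\lambda\bar h_j$ within distance $\ell$ of $c_{j+1}$. Thus
\[
  F_j(\omega_{s_{j+1}})=F_j(c_{j+1})+O\big(\theta\ell|\pi_j|+\lambda\ell^2\bar h_j\big).
\]
Adding up the increments of $I$, we find for $t\in[s_j,s_{j+1}]$ that
\[
  I_t(\omega)=f_j(t\wedge t_j,\omega_t)-f_0(0,0)+\sum_{l<j}F_l(c_{l+1})+O(Y).
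\]
The same formula holds for $S$ at time $[t]$. Only the first term depends on the path and the time, and the two values of this term differ by at most $C\ell\,\Pi$. This proves~\eqref{eq:stable}.

\emph{4. Conclusion.} If $d=1$, put $M=S$ and $Z=I$. By~\eqref{eq:Nbound} and Doob's inequality,
\[
  E[\max_kN_k^2]\leq CmJ\Lambda^2=C(J/b)^2.
\]
Hence $\max_k|N_k|\leq CJ/b$ with probability at least $9/10$.

If $d\geq2$, then $E[\Pi^2]\leq C\Lambda^2$. Choose $C_1$ such that $C_0\Pi\leq C_1\Lambda$ with probability at least $9/10$. Let $M^1=S$. Let $M^2$ be $N/(C_1\Lambda)$, stopped just before the first step at which the predictable right-hand side of~\eqref{eq:Nbound} exceeds $C_1\Lambda$. Let the other coordinates vanish. The steps of $M^2$ are bounded by $1$. Thus the increments of $M$ have conditional covariance in $\bD$ and squared length at most $5\leq dR_\bD$. Put $Z_t(\omega)=I_t(\omega^1)-C_1\Lambda\,\omega^2_t$. If $M^2$ is never stopped and $\|\omega-M\|_\infty\leq\ell/4$, then
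\[
  |C_1\Lambda\,\omega^2_t-N_{[t]}|\leq C\Lambda\ell=CJ/b.
\]

In both cases $M$, kept constant after time $2mJ$, is admissible for $\Theta$. By~\eqref{eq:landing}, \eqref{eq:Y} and~\eqref{eq:stable}, there is a finite set $\cK$ of paths of $M$, of total probability at least $2/3$, with the following property. Along each path in $\cK$ we have $G_{2mJ}\geq J/5$, and every $\omega$ within distance $\ell/4$ of that path satisfies $|Z_t(\omega)-G_{[t]}|\leq C_2J/b$ for all $t$. We now fix $b\geq25C_2$. Then
\[
  \dist(\omega,\cK)\leq\ell/4\quad\mbox{implies}\quad\min_tZ_t(\omega)\geq-J/25\ \mbox{ and }\ Z_{2mJ}(\omega)\geq4J/25.
\]
In every continuous-time model, $Z$ is a continuous local supermartingale starting at $0$. It therefore reaches $4J/25$ before $-2J/25$ with probability at most $1/3$. Consider the $1$-Lipschitz function
\[
  \big(\ell/4-\dist(\cdot,\cK)\big)^+-\ell/12.
\]
Its expectation is at most $0$ in every continuous-time model, and at least $\ell/12$ under the law of $M$. Scaling back, we obtain for all large $n$ a $1$-Lipschitz function $\xi_n$ on $\Omega$ such that
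\begin{equation}\label{eq:xin}
  |\xi_n|\leq n^{-\beta},\qquad\cE_\bD(\xi_n)\leq0,\qquad\hE^n_\Theta(\xi_n)\geq cn^{-\beta},
\end{equation}
where $c>0$ does not depend on $n$.
\end{proof}

It remains to combine the functions $\xi_n$ into one payoff. We use the first half of the path to select the index.

\begin{proof}[Proof of~\eqref{eq:lowerFixed}]
Let $\psi:\R\to[0,1]$ be Lipschitz, equal to one on $[5/4,7/4]$ and zero outside $(1,2)$. Put $n_i=8^i$ and $\widetilde\omega_t=\sqrt2\,(\omega_{(1+t)/2}-\omega_{1/2})$. For a large $i_0$, define
\[
  \xi(\omega)=\sum_{i\geq i_0}\psi\big(2^i|\omega^1_{1/2}|\big)\,\xi_{n_i}(\widetilde\omega).
\]
The terms are uniformly Lipschitz because $2^in_i^{-\beta}\leq1$, and at most one of them is nonzero at each $\omega$. Thus $\xi$ is bounded and Lipschitz.

Let $P\in\cP_\bD$. If we reweight $P$ by a bounded density depending only on $B_{1/2}$, the law of $\widetilde B$ belongs to $\cP_\bD$. By~\eqref{eq:xin}, each term therefore has nonpositive $P$-expectation. Hence $\cE_\bD(\xi)\leq0$.

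Now let $n=2n_i$. During the first $n_i$ steps, let the first coordinate of the rescaled path make symmetric steps $\pm n^{-1/2}$ until its modulus is at least $\frac54 2^{-i}$, and then stay constant. During the last $n_i$ steps, use an independent copy of the martingale that gave~\eqref{eq:xin} for $n_i$. With probability tending to one as $i\to\infty$, the first part stops in time, at a point where $\psi(2^i|\omega^1_{1/2}|)=1$. On the remaining event, only terms with index at least $i$ can be nonzero, so $|\xi|\leq n_i^{-\beta}$. Therefore $\hE^n_\Theta(\xi)\geq(c-o(1))\,n_i^{-\beta}$, which proves~\eqref{eq:lowerFixed}.
\end{proof}

\end{document}
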